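\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}
\newcommand{\tick}{\checkmark}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Qu}{\mathcal{Q}}
\newcommand{\seq}[1]{\mathbin{\triangleright_{#1}}}
\newcommand{\hd}{\mathit{hd}}
\newcommand{\body}{\mathit{body}}
\title{Solving Guarded Recursive Equations by Regular Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 1984 Milner asked which finite process graphs are bisimilar to a regular expression. This paper
characterises them by a structural condition on their bisimulation collapse, and shows that
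recognising them is P-complete. The least star height of an expression for a given graph can be
computed in polynomial time as well. One step of the proof uses that guarded recursive equations have
unique solutions. The version of that principle for preorders yields exponential-time algorithms for
the same questions modulo simulation and ready simulation equivalence.
\end{abstract}

\section{Introduction}

A finite-state process can be given by a system of guarded recursive equations, with one equation
for each state. It may also be given by a regular expression. By Kleene's theorem the two notations
are equally expressive up to language equivalence. \textsc{Milner} \cite{Mil84} found that up to
bisimilarity they are not.

\begin{example}\label{ex:intro}
The system $\{X = 1 + a.Y,\ Y = b.X + c.Y\}$, in which $1$ stands for successful termination, is
solved by $X=(ac^*b)^*$ and $Y=c^*b(ac^*b)^*$. In contrast, neither of the systems
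\[\{X = 1 + a.Y,\ \ Y = 1 + b.X\}\qquad
  \{X = b.Y + c.Z,\ \ Y = a.X + c.Z,\ \ Z = a.X + b.Y\}\]
can be solved by regular expressions up to bisimilarity \cite{Mil84,Bos97}.
\end{example}

Milner asked whether his axioms for regular expressions are complete for bisimilarity, and which
structural property of a finite graph makes it \emph{expressible}, that is, bisimilar to a regular
expression. The first question was settled by \textsc{Grabmayer} \cite{Gra22}. The present paper is
about the second.

\textsc{Baeten, Corradini \& Grabmayer} \cite{BCG07} showed that a graph is expressible iff it is
bisimilar to some \emph{well-behaved} recursive specification. By bounding the size of the
specifications that need to be tried, they proved that expressibility is decidable and that the
least star height is computable. This is an exhaustive search, and it gives no polynomial bound.
For expressions without $1$ and with a binary star, \textsc{Grabmayer \& Fokkink} \cite{GF20}
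introduced the \emph{loop existence and elimination} property and showed that it survives the
identification of bisimilar states. This leads to a polynomial-time test for that fragment.
For the full language the natural generalisation of their property does not survive this
identification \cite{Gra23}. To our knowledge no efficient test for the full language has been
found; see \cite{Gra24} for a survey.

The goal of this paper is to give a structural characterisation and a polynomial-time test for the
full language. Call a state \emph{normed} if it can reach termination. Theorem~\ref{thm:main} says
that a graph is expressible iff its bisimulation collapse meets two conditions.
\begin{enumerate}
\item The graph of normed states is \emph{nested}. This means that in each strongly connected
  component with a cycle, the states that can leave or terminate all do so in the same ways, that they
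  share a move back into the component, and that the component is nested again once their shared
  moves are replaced by termination.
\item Each strongly connected component of two or more unnormed states, taken on its own, is the
  union of two proper subsets that are nested and have a single set of exits.
  These subsets may overlap.
\end{enumerate}
The two inexpressible systems of Example~\ref{ex:intro} violate the first and the second condition,
respectively. Although the second condition ranges over exponentially many subsets, it turns out to
be enough to grow one increasing sequence of subsets from each state. This gives an algorithm that
decides expressibility and computes the least star height in time $O(n^4)$. Moreover, expressibility
is P-hard (Theorem~\ref{thm:complexity}).

The translation between expressions and graphs uses the \emph{Recursive Specification Principle} (RSP), by which a guarded system
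has at most one solution. \textsc{Van Glabbeek} \cite{vG25} establishes this principle for a large
class of process algebras, in a form that also covers the simulation and ready simulation preorders.
He applies it to congruence and completeness. Here it is used to exchange the r\^oles of equations and
solutions. Rather than looking for expressions that solve the equations of a given graph, we look for
states of that graph that solve the equations of some expression. By RSP these tasks are equivalent,
and the second takes place inside a finite graph. For bisimilarity the instance of RSP that is needed
occurs already in \cite{Mil84}. The form from \cite{vG25} makes the same reduction work modulo
simulation and ready simulation equivalence, where it yields exponential-time algorithms
(Theorem~\ref{thm:simulation}).

Some other ingredients have precedents too. The first condition above adapts the test of
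\textsc{Br\"uggemann-Klein \& Wood} \cite{BW98} for one-unambiguous languages, from which we take the
notions of orbit, gate and cut. Related conditions characterise Glushkov automata \cite{CZ00}.
The operations on graphs in Section~\ref{sec:structured} resemble the uniform continuations of
\textsc{Smolka et al.}\ \cite{SFH20}. That a strongly connected component may need two copies of a
state is the phenomenon behind the \emph{twin-crystals} of \cite{Gra22}.

\section{Charts and regular expressions}

Fix a set $A$ of \emph{actions}, and a symbol $\tick$ for termination.

\begin{definition}[Charts]
A \emph{move} into a set $S$ is a pair $(a,t)\in A\times S$; it \emph{leads to} $t$.
A \emph{menu} over $S$ is a finite subset of $(A\times S)\cup\{\tick\}$.
A \emph{chart} $G=(S,\delta)$ consists of a finite, possibly empty, set $S$ of \emph{states} and a
menu $\delta(s)$ over $S$ for each $s\in S$. Each $(a,t)\in\delta(s)$ gives a \emph{transition} from
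$s$ to $t$, and $s$ \emph{terminates} if $\tick\in\delta(s)$.
The \emph{size} of $G$ is the number of its states plus the number of its transitions.
\end{definition}
A move \emph{leaves} $X\subseteq S$ if it leads to a state outside $X$, and $X$ is \emph{closed} if no
move of a state in $X$ leaves $X$. An \emph{orbit} is a strongly connected component. It is
\emph{cyclic} if some transition has both ends in it. A state is \emph{normed} if it can reach a
terminating state, and a chart is normed if all its states are.

\begin{definition}[Regular expressions]
\emph{Expressions} are given by $e ::= 0\mid 1\mid a\mid e+e\mid e\cdot e\mid e^*$, with $a\in A$.
Their menus are $\delta(0)=\emptyset$, $\delta(1)=\{\tick\}$, $\delta(a)=\{(a,1)\}$,
$\delta(e+f)=\delta(e)\cup\delta(f)$ and
\begin{align*}
\delta(e\cdot f)&=\{(a,e'\cdot f)\mid (a,e')\in\delta(e)\}\cup\{m\in\delta(f)\mid\tick\in\delta(e)\},\\
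\delta(e^*)&=\{(a,e'\cdot e^*)\mid (a,e')\in\delta(e)\}\cup\{\tick\}.
\end{align*}
The \emph{star height} of an expression is its maximal nesting depth of stars.
\end{definition}
A \emph{process} is an expression, a state of a chart, or a menu $M$ over a set of processes; in the
last case $\delta(M):=M$.

\begin{definition}[Simulations]
A \emph{simulation} is a relation $\mathcal R$ on processes such that, whenever $p\mathrel{\mathcal R}q$,
\begin{itemize}
\item if $\tick\in\delta(p)$ then $\tick\in\delta(q)$, and
\item for each $(a,p')\in\delta(p)$ there is an $(a,q')\in\delta(q)$ with $p'\mathrel{\mathcal R}q'$.
\end{itemize}
It is a \emph{ready simulation} if related processes moreover have the same initial actions and agree
on termination. It is a \emph{bisimulation} if it is symmetric. The largest relations of these kinds
are the \emph{simulation preorder}, the \emph{ready simulation preorder} and \emph{bisimilarity} $\sim$.
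A process is \emph{expressible} if it is bisimilar to an expression.
\end{definition}
Below, $\sqsubseteq$ is any of these three preorders and ${\equiv}:={\sqsubseteq}\cap{\sqsupseteq}$.
Bisimilarity is a congruence on expressions, and up to $\sim$ the operator $\cdot$ is associative with
unit $1$ \cite{Mil84}.

A map $\varphi$ on states acts on menus by $\varphi(a,t)=(a,\varphi(t))$ and $\varphi(\tick)=\tick$.
This gives images $\varphi(M)$ and preimages $\varphi^{-1}(M)$. A map $\varphi$ from a chart $F$ to a
chart $G$ is a \emph{homomorphism} if $\varphi(\delta(x))=\delta(\varphi(x))$ for all $x$. If it is
onto, $G$ is a \emph{quotient} of $F$. Paths lift along homomorphisms, so the image of $\varphi$ is
closed, and $x$ is normed iff $\varphi(x)$ is. The \emph{collapse} of a state $r$ is the chart obtained
from the states reachable from $r$ by identifying the bisimilar ones. It can be computed in cubic
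time by partition refinement \cite{KS90}.

\section{Solutions of charts}

A chart is a guarded recursive specification. The equation of $s$ has a summand $a.X_t$ for each
$(a,t)\in\delta(s)$, and a summand $1$ if $s$ terminates.

\begin{definition}[Solution]
A map $P$ from the states of a chart to processes is a \emph{presolution} if
$P(s)\sqsubseteq P(\delta(s))$ for all $s$, and a \emph{postsolution} if $P(\delta(s))\sqsubseteq P(s)$
for all $s$. It is a \emph{solution up to $\equiv$} if it is both.
\end{definition}

\begin{theorem}[RSP \cite{vG25}]\label{thm:RSP}
If $P$ is a presolution and $Q$ a postsolution of a chart, then $P(s)\sqsubseteq Q(s)$ for all states $s$.
\end{theorem}
For charts this is quickly verified: the pairs $(p,q)$ with $p\sqsubseteq P(s)$ and $Q(s)\sqsubseteq q$
for some $s$ form a relation of the required kind (after adding their converses, in the case of
bisimilarity). As the identity is a solution, every solution $P$ up to $\equiv$ satisfies
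$P(s)\equiv s$.

\section{Structured charts}\label{sec:structured}

For menus $M$ and $K$, let $M[K]$ be $(M\setminus\{\tick\})\cup K$ if $\tick\in M$, and $M$ otherwise.
Note that $M[J][K]=M[J[K]]$.

\begin{definition}[Structured charts]
The \emph{unit chart} $\mathbf 1$ has one state, with menu $\{\tick\}$.
\begin{itemize}
\item For charts $F$, $F'$ and a menu $K$ over $F'$, the \emph{sequencing} $F\seq K F'$ is their
  disjoint union, with each menu $M$ of $F$ replaced by $M[K]$.
\item For a chart $F$ and a menu $K$ over $F$, the \emph{feedback} $F[K]$ is $F$ with each menu $M$
  replaced by $M[K]$.
\end{itemize}
Let $\St_0,\St_1,\dots$ be the least classes of charts such that each $\St_h$ contains the empty chart
and $\mathbf 1$, each $\St_h$ is closed under sequencing, and $F\in\St_h$ implies $F[K]\in\St_{h+1}$.
Let $\Qu_h$ be the class of quotients of charts in $\St_h$.
\end{definition}
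Taking $K=\{\tick\}$ shows that $\St_h$ is closed under disjoint union and that
$\St_h\subseteq\St_{h+1}$.

Two more operations are needed. The \emph{restriction} $G|X$ keeps the states in $X$ and drops all
moves that leave $X$; the same notation is used for menus. For a set $U$ of moves, the \emph{cut}
$G-U$ removes the moves in $U$ from the menus of the \emph{terminating} states.

\begin{lemma}\label{lem:closure}
$\St_h$ and $\Qu_h$ are closed under restriction and cut. Moreover, $\Qu_h$ is closed under quotients
and sequencing, and feedback takes $\Qu_h$ into $\Qu_{h+1}$.
\end{lemma}
\begin{proof}
For $\St_h$ apply induction on the construction. Restriction commutes with sequencing and feedback,
upon restricting $K$. If $\tick\in K$ then
\[(F\seq K F')-U=(F-U)\seq{K\setminus U}(F'-U)\qquad\text{and}\qquad F[K]-U=(F-U)[K\setminus U].\]
If $\tick\notin K$, these cuts equal $F\seq K(F'-U)$ and $F[K]$. For $\Qu_h$, perform the operation on
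the charts from $\St_h$ of which the given ones are quotients, using the preimage of $X$, $U$ or $K$.
\end{proof}

\begin{lemma}\label{lem:expressions}
Up to bisimilarity, the states of charts in $\St_h$ are exactly the expressions of star height at
most $h$.
\end{lemma}
\begin{proof}
Suppose each state $s$ of $F$ is bisimilar to an expression $e_s$. For an expression $k$ put
$P(s):=e_s\cdot k$. Then $P(s)\sim P(\delta(s))[\delta(k)]$. So if $k\sim P(K)$, then $P$ solves $F[K]$.
Likewise, if $k\sim K$ for a menu $K$ over $F'$, then $P$, extended with the identity on $F'$, solves
$F\seq K F'$. In either case RSP yields
\begin{equation}\label{eq:solve}
s\sim e_s\cdot k\quad\text{in the new chart, for each state $s$ of $F$.}
\end{equation}

Expressions for the states of a chart in $\St_h$ are now found by induction on its construction.
The state of $\mathbf 1$ is bisimilar to $1$. Let $c$ be $1$ if $\tick\in K$, and $0$ otherwise.
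For sequencing use (\ref{eq:solve}) with $k=c+\sum_{(a,t)\in K}a\cdot e_t$, where the $e_t$ express the
states of $F'$. For feedback use $k=(\sum_{(a,t)\in K}a\cdot e_t)^*\cdot c$. Only feedback raises the
star height, and by at most one.

The converse is the construction of \textsc{Glushkov} \cite{Glu61}. For $e$ of star height at most $h$
it gives a chart $F_e\in\St_h$ and a menu $I_e\sim e$ over $F_e$. For $0$ and $1$ take the empty chart,
with the menus $\emptyset$ and $\{\tick\}$. For $a$ take $\mathbf 1$ and an $a$-move to its state.
For $e+f$ take the disjoint union and $I_e\cup I_f$. For $e\cdot f$ take $F_e\seq{I_f}F_f$ and
$I_e[I_f]$. For $e^*$ take $F_e[K]$ and $K:=I_e\cup\{\tick\}$. The last two cases are correct by
(\ref{eq:solve}), with $k=f$ and $k=e^*$. Finally, the new state of $\mathbf 1\seq{I_e}F_e$ is bisimilar
to $e$.
\end{proof}

The next proposition is the exchange of equations and solutions announced in the introduction.

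\begin{proposition}\label{pr:exchange}
Let $r$ be a state of a chart $G$.
\begin{enumerate}
\item $r\equiv e$ for some $e$ of star height at most $h$ iff some chart in $\St_h$ has a solution up to
  $\equiv$ whose values are states of $G$ and include $r$.
\item $r\sim e$ for some $e$ of star height at most $h$ iff the collapse of $r$ is in $\Qu_h$.
\end{enumerate}
\end{proposition}
\begin{proof}
The ``if'' of 1 follows from RSP and Lemma~\ref{lem:expressions}. Conversely, that lemma gives an
$F\in\St_h$ with a state $x_0\equiv r$. Let $X$ be the set of states $x$ of $F$ that are equivalent to a
state of $G$, and choose such a state $\varphi(x)$, with $\varphi(x_0)=r$.

As in simulation minimisation \cite{BG03}, call $(a,y)\in\delta(x)$ \emph{maximal} if $y\sqsubseteq z$
implies $z\sqsubseteq y$ for all $(a,z)\in\delta(x)$. Let $x\in X$ and let $(a,y)$ be maximal. There are
$(a,t)\in\delta(\varphi(x))$ and $(a,z)\in\delta(x)$ with $y\sqsubseteq t\sqsubseteq z$. Hence $y\equiv t$
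and $y\in X$. Menus are finite, so every move is dominated by a maximal one with the same action.
It follows that $\varphi(x)\equiv x\equiv\delta(x)|X\equiv\varphi(\delta(x)|X)$, where the middle terms
are read in $F$. So $\varphi$ solves $F|X$, which is in $\St_h$ by Lemma~\ref{lem:closure}.

For 2, apply 1 to the collapse of $r$. Bisimilar menus over this chart are equal, so the solutions in
question are the homomorphisms whose image contains $r$. These are the surjective ones.
\end{proof}

The \emph{height} of a chart is the least $h$ for which it lies in $\Qu_h$, or $\infty$ if there is none.
The height of a state is that of the part of the chart reachable from it. So in a collapse the height
of a state is the least star height of an expression for it.

\begin{observation}\label{obs:height}
For closed $X$, one has $G|X\in\Qu_h$ iff all states in $X$ have height at most $h$.
The height of a state is the maximum of the heights of its successors, or $0$ if it has none.
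Charts of height $0$ have no cycles.
\end{observation}
The first statement holds by Lemma~\ref{lem:closure}, as $G|X$ is a quotient of the disjoint union of
the parts reachable from its states. For the second, map $\mathbf 1\seq{\delta(s)}G|Y$ to $G$, where $Y$
is the part reachable from the successors of $s$. The third holds for $\St_0$, and paths lift.

\section{The height of normed states}

\begin{definition}[Gates, header and body]
Let $O$ be an orbit of normed states. An \emph{exit} of $s\in O$ is an element of $\delta(s)$ that is
$\tick$ or a move to a normed state outside $O$. A state of $O$ with an exit is a \emph{gate}.
The orbit is \emph{uniform} if all its gates have the same exits. In that case its \emph{header}
$\hd(O)$ is the intersection of the menus of its gates. The chart $\body(O)$ is obtained by giving each
gate $s$ the menu $(\delta(s)\setminus\hd(O))\cup\{\tick\}$, and then keeping only the states reachable
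from $O$.
\end{definition}
The normed states of $\body(O)$ are those of $O$, since a shortest path to a gate is not affected.
Its other states are unnormed states of the original chart, with unchanged menus.

\begin{proposition}\label{pr:normed}
A chart $G$ is in $\Qu_h$ iff
\begin{enumerate}
\item[(i)] each unnormed state has height at most $h$, and
\item[(ii)] for each cyclic orbit $O$ of normed states, $h\geq 1$, $O$ is uniform and
  $\body(O)\in\Qu_{h-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
``If'': apply induction on the number of normed states. If there are none, use
Observation~\ref{obs:height}. Otherwise, as predecessors of normed states are normed, some orbit $O$ of
normed states cannot be entered from outside. The remaining states form a closed subchart $G'$, which
is in $\Qu_h$ by induction. If $O$ is not cyclic then $O=\{s\}$ and $G=\mathbf 1\seq{\delta(s)}G'$.
Otherwise let $L$ be the set of moves of $\hd(O)$ into $O$. Then $G$ is a quotient of
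\[\body(O)[L\cup\{\tick\}]\seq{\hd(O)\setminus L}G',\]
by identifying the two copies of those unnormed states that occur twice.

``Only if'': (i) holds by Observation~\ref{obs:height}. We first prove (ii) for $G\in\St_h$, by induction
on its construction. So $G$ is $F\seq K F'$ or $F[K]$. If $O$ lies in $F'$, the induction hypothesis
applies directly. Let $O$ lie in $F$. As $O$ is normed, $K$ contains $\tick$ or a move to a normed state;
in the case of feedback it contains $\tick$. Hence a state of $F$ is normed in $G$ iff it is normed in
$F$, and the unnormed states of $F$ keep their menus.
\begin{itemize}
\item Suppose $K$ has no move into $O$. Then $O$ is a cyclic orbit of $F$, with the same gates, and by
  induction it is uniform in $F$. So either none of its states terminates in $F$, and nothing changes,
  or exactly its gates do, and in each of them $\tick$ is replaced by $K$. Thus $O$ is uniform in $G$,
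  and its body in $G$ is a restriction of a cut of its body in $F$. Apply the induction hypothesis and
  Lemma~\ref{lem:closure}.
\item Suppose $K$ has a move into $O$. Then $G=F[K]$ with $F\in\St_{h-1}$, and every normed state can
  reach $O$. So no transition leads from $O$ to a normed state outside $O$. The gates of $O$ are
  therefore its terminating states, and their only exit is $\tick$. As $K\subseteq\hd(O)$, the body of
  $O$ is a restriction of $F-(\hd(O)\setminus\{\tick\})$, and hence lies in $\St_{h-1}$.
\end{itemize}

Now let $\varphi$ be a homomorphism from some $F\in\St_h$ onto $G$. Among the orbits of $F$ that meet
$\varphi^{-1}(O)$, choose one, $O'$, from which no other can be reached. Then $\varphi(O')\subseteq O$, and
a transition from $O'$ stays in $O'$ iff its image stays in $O$. Lifting paths shows that
$\varphi(O')=O$ and that $O'$ is cyclic and normed. Moreover, $\varphi$ maps the exits of $x\in O'$ onto
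those of $\varphi(x)$. Since $O'$ is uniform, so is $O$, and $\varphi(\hd(O'))\subseteq\hd(O)$.
Let $U$ be the set of moves in $\varphi^{-1}(\hd(O))$. Then $\varphi$ maps the part of $\body(O')-U$ that
is reachable from $O'$ homomorphically onto $\body(O)$. Hence $\body(O)\in\Qu_{h-1}$.
\end{proof}

If the header of a uniform cyclic orbit $O$ has no move into $O$, then $O$ is still a cyclic orbit of
$\body(O)$, and its body there is $\body(O)$ itself. By Proposition~\ref{pr:normed} the height is then
infinite. This motivates the following definition, which is by recursion on the number of transitions.

\begin{definition}[Nested charts]
A normed chart is \emph{nested} if each cyclic orbit $O$ is uniform, $\hd(O)$ contains a move into $O$,
and $\body(O)$ is nested.
\end{definition}

\begin{corollary}\label{cor:nested}
A normed chart has finite height iff it is nested. Its height is then at most its number of transitions.
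\end{corollary}

\begin{corollary}\label{cor:compute}
Given a chart of size $n$ and the heights of its unnormed states, the heights of all its states can be
computed in time $O(n^2)$.
\end{corollary}
\begin{proof}
Give a cyclic orbit $O$ of normed states the value $\infty$ if it is not uniform or its header has no move
into $O$. Otherwise its value is one more than the height of $\body(O)$, computed recursively.
By Proposition~\ref{pr:normed}, the height of a state is the maximum of the values of the orbits and the
heights of the unnormed states that it can reach, or $0$ if there are none.

Each recursive call loses a transition, so there are at most $n$ levels of recursion. The calls on one
level have disjoint sets of normed states. Unnormed states need not be copied or traversed, since their
heights are known and do not increase along transitions. So each level takes time $O(n)$.
\end{proof}

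\section{Placements}

Unnormed orbits have no gates to guide their decomposition. To handle them we record how the
intermediate stages of a construction sit in a given chart $G=(S,\delta)$.

\begin{definition}[Placement]\label{df:placement}
Let $H$ be a menu over $G$. A map $\varphi$ from a chart $F$ to $G$ is a \emph{placement with continuation
$H$} if $\varphi(\delta(x))[H]=\delta(\varphi(x))$ for all states $x$ of $F$. Write $X\Vdash_h H$ if some
$F\in\St_h$ has a placement with image $X$ and continuation $H$.
\end{definition}
One may equally allow $F\in\Qu_h$, by composing with the quotient map. If $G$ has no terminating states,
then $G\in\Qu_h$ iff $S\Vdash_h\emptyset$; for ``if'', remove $\tick$ from $F$ by sequencing with the empty
chart.

\begin{lemma}\label{lem:rules}
The relations $\Vdash_h$ are the least ones that satisfy R0--R2. They also satisfy R3.
\begin{description}
\item[R0] $\emptyset\Vdash_h H$.
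\item[R1] If $Y\Vdash_h H$ and $\delta(t)=J[H]$ for a menu $J$ over $Y$, then $\{t\}\cup Y\Vdash_h H$.
\item[R2] If $h\geq 1$, $Y\Vdash_h H$ and $X\Vdash_{h-1}J[H]$ for a menu $J$ over $X\cup Y$, then
  $X\cup Y\Vdash_h H$.
\item[R3] If $Y\Vdash_h H$ and $X\Vdash_h J[H]$ for a menu $J$ over $Y$, then $X\cup Y\Vdash_h H$.
\end{description}
\end{lemma}
\begin{proof}
One has $\varphi(M[K])[H]=\varphi(M)[\varphi(K)[H]]$. So $\varphi$ places $F[K]$ with continuation $H$ iff it
places $F$ with continuation $\varphi(K)[H]$. Likewise, it places $F\seq K F'$ with continuation $H$ iff it
places $F$ with continuation $\varphi(K)[H]$ and $F'$ with continuation $H$. Every menu over the image of
a placement is the image of a menu. This yields R3, and R1 as the case $F=\mathbf 1$. For R2 write
$J=J_1[J_2]$, where $J_1:=J|X\cup\{\tick\}$ and $J_2:=J\setminus(A\times X)$. Then use feedback for $J_1$
and sequencing for $J_2$. The empty chart yields R0.

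Sequencing is associative:
$(F_1\seq J F_2)\seq K F_3=F_1\seq{J[K]}(F_2\seq K F_3)$. Hence each chart in $\St_h$ arises from the empty
chart by steps $F'\mapsto F\seq K F'$ in which $F$ is $\mathbf 1$ or a feedback of a chart in $\St_{h-1}$.
By the equivalences above, such steps give instances of R1 and R2.
\end{proof}

\section{A characterisation of the expressible charts}

\begin{definition}[Regions]
A chart is \emph{perpetual} if it is a single cyclic orbit without terminating states.
A \emph{region} of a perpetual chart $G$ is a nonempty proper subset $X$ of its states such that
\begin{itemize}
\item all states of $X$ that have moves leaving $X$ have the same set $E(X)$ of such moves, and
\item the chart $G\langle X\rangle$ on $X$, obtained by replacing $E(X)$ by $\tick$ in the menus of those
  states, is nested.
\end{itemize}
\end{definition}
As $G$ is strongly connected, $E(X)$ is nonempty and $G\langle X\rangle$ is normed.

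\begin{proposition}\label{pr:regions}
A perpetual chart with at least two states has finite height iff its set of states is the union of two
regions. Its height is then at most $m+1$, where $m$ is its number of transitions.
\end{proposition}
\begin{proof}
Let $S=X\cup Y$ for regions $X$ and $Y$. The charts $G\langle X\rangle$ and $G\langle Y\rangle$ have fewer
than $m$ transitions. So $X\Vdash_{m-1}E(X)$ and $Y\Vdash_m E(Y)$ by Corollary~\ref{cor:nested}.
Rule R2 with $J=E(X)$ gives $S\Vdash_m E(Y)$. Now R0 and R2 with $J=E(Y)$ give $S\Vdash_{m+1}\emptyset$.

Conversely, let the height be finite. Take a shortest derivation by R0--R2 of any statement of the form
$S\Vdash_h H$. Its last step writes $S$ as the union of two images of placements, counting $\{t\}$ in R1 as
the image of $\mathbf 1$. Both are proper subsets, by minimality and since $|S|\geq 2$. So both are nonempty.

It remains to show that a nonempty proper subset $X$ is a region if it is the image of a placement
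$\varphi$ of some $F\in\St_i$, say with continuation $K$. Let $E$ be the set of moves of $K$ that leave $X$.
The moves of $\varphi(x)$ that leave $X$ form the set $E$ if $x$ terminates, and the empty set otherwise.
Strong connectedness gives $E\neq\emptyset$. So $G\langle X\rangle$ is a quotient of
$F[\varphi^{-1}(K)\cup\{\tick\}]$, and by Corollary~\ref{cor:nested} it is nested.
\end{proof}

\begin{example}\label{ex:twin}
Consider the perpetual chart, with pairwise non-bisimilar states,
\[\begin{array}{lll}
W=p.P+q.Q+u.U+v.V\quad & P=q.Q+w.W\quad & Q=p.P+u.U+v.V\\
 & U=v.V+w.W & V=u.U+p.P+q.Q.
\end{array}\]
The set $X=\{W,P,Q\}$ is a region with $E(X)=\{(u,U),(v,V)\}$. Indeed, the gates $W$ and $Q$ of
$G\langle X\rangle$ share the move $(p,P)$, and the body has no cycles. By symmetry $\{W,U,V\}$ is a region
too. With $e:=p(q+w(1+q))$ and $f:=u(v+w(1+v))$ one obtains
\[V\sim f^*\big((e+q)\,e^*(f+v)f^*\big)^*\,0.\]
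The overlap in $W$ cannot be avoided. The only regions without $W$ are singletons, and their complements
are not regions.
\end{example}

\begin{lemma}\label{lem:dead}
Let the states of $G$ be partitioned into $X$ and $Y$, where $Y$ is closed and has no terminating state.
If $G|X\in\Qu_h$ and $G|Y\in\Qu_k$, then $G\in\Qu_{h+k}$.
\end{lemma}
\begin{proof}
Take surjective homomorphisms $\varphi:F\to G|X$ and $\psi:F'\to G|Y$ with $F\in\St_h$ and $F'\in\St_k$.
For a state $x$ of $F$ let $M_x$ be the set of moves of $\varphi(x)$ into $Y$. In the construction of $F$,
replace the unit chart that introduces $x$ by $\mathbf 1\seq{\psi^{-1}(M_x)\cup\{\tick\}}F'$, using a fresh
copy of $F'$. The later operations treat $x$ as before. They leave the copy alone, since it has no
terminating state. The resulting chart is in $\St_{h+k}$, and $\varphi$ and $\psi$ map it onto $G$.
\end{proof}

\begin{theorem}\label{thm:main}
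Let $G$ be the collapse of a state $r$, and $N$ its set of normed states. Then $r$ is expressible iff
\begin{enumerate}
\item $G|N$ is nested, and
\item each orbit $B$ outside $N$ with at least two states is the union of two regions of $G|B$.
\end{enumerate}
In that case $r$ is bisimilar to an expression whose star height is at most the size of $G$.
\end{theorem}
\begin{proof}
By Proposition~\ref{pr:exchange}, $r$ is expressible iff $G$ has finite height. If it has, then so have
its restrictions, and 1 and 2 follow from Corollary~\ref{cor:nested} and Proposition~\ref{pr:regions}.

Conversely, assume 1 and 2. By the same two results, the height of $G|N$ is at most its number of
transitions, and for each unnormed orbit $B$ the height of $G|B$ exceeds its number of transitions by at
most one. The latter also holds if $|B|=1$, as $G|B$ is then a feedback of $\mathbf 1$.
Using Lemma~\ref{lem:dead}, add the unnormed orbits one at a time, each after those it can reach, and
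finally add $N$. The sum of the bounds is at most the size of $G$.
\end{proof}

\section{The height of unnormed states}\label{sec:unnormed}

This section removes the search for regions. It also determines the height exactly, which
Lemma~\ref{lem:dead} does not.

Throughout, $G=(S,\delta)$ has no terminating states, and $B$ is a cyclic orbit from which all states can
be reached. The states outside $B$ are called \emph{lower}; they have no moves into $B$. Let $\Lambda_i$ be
the set of lower states of height at most $i$. It is closed, so $\Lambda_i\Vdash_i H$ for every $H$.

Let $K\subseteq\delta(s)$ for some $s\in B$. The chart $G/K$ is obtained by giving each $t\in B$ with
$K\subseteq\delta(t)$ the menu $(\delta(t)\setminus K)\cup\{\tick\}$. Its normed states are those of $B$, and
the lower states keep their heights. Let $D_i(K)$ be the set of states that have height at most $i$ in
$G/K$. This set is closed in $G/K$, and the identity places $G/K$ in $G$ with continuation $K$. Hence
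\[\Lambda_i\subseteq D_i(K)\qquad\text{and}\qquad D_i(K)\Vdash_i K.\]

\begin{lemma}\label{lem:recognise}
Let $X\Vdash_i K$, where $K$ contains a move into $B$.
\begin{enumerate}
\item $X\setminus B\subseteq\Lambda_i$.
\item If $K\subseteq\delta(s)$ for some $s\in B$, and some move of $K$ leaves $X$, then $X\subseteq D_i(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ place $F\in\St_i$ with image $X$ and continuation $K$. If $x$ terminates then
$K\subseteq\delta(\varphi(x))$, and hence $\varphi(x)\in B$. So the states placed outside $B$ form a closed set
without terminating states. On this set $\varphi$ is a homomorphism, which gives 1.

If $x$ does not terminate, all moves of $\varphi(x)$ lead into $X$. Under the assumptions of 2 this implies
$K\not\subseteq\delta(\varphi(x))$. So $x$ terminates iff $\varphi(x)$ terminates in $G/K$. It follows that
$\varphi$ is a homomorphism from $F-\varphi^{-1}(K)\in\St_i$ to $G/K$.
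\end{proof}

\begin{definition}[The sequence grown from a state]
For $s\in B$ put $R_{-1}(s):=\emptyset$. For $i\geq 0$, if $B\subseteq R_{i-1}(s)$ put $R_i(s):=R_{i-1}(s)$.
Otherwise put
\[K_i(s):=\{(a,t)\in\delta(s)\mid t\notin R_{i-1}(s)\cup\Lambda_i\}\qquad\text{and}\qquad
  R_i(s):=D_i(K_i(s)).\]
\end{definition}

\begin{lemma}\label{lem:grow}
Let $s\in B$ and $i\geq 0$. Then $s\in R_i(s)$ and $R_{i-1}(s)\subseteq R_i(s)$.
If $B\not\subseteq R_{i-1}(s)$, then $K_i(s)$ contains a move into $B$, and $K_i(s)\subseteq K_{i-1}(s)$ in
case $i\geq 1$.
\end{lemma}
\begin{proof}
By induction on $i$. As $B$ is cyclic, $K_0(s)$ contains a move into $B$. In $G/K_0(s)$ all moves of $s$
lead into $\Lambda_0$, so $s\in R_0(s)$.

Let $i\geq 1$ and $R:=R_{i-1}(s)$. We may assume $B\not\subseteq R$. Then $R=D_{i-1}(K)$ for $K:=K_{i-1}(s)$.
Put $K':=K_i(s)$. As $R_{i-2}(s)\subseteq R$, the set $K'$ consists of the moves of $K$ that leave
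$R\cup\Lambda_i$. Since $s\in R$ and $B$ is strongly connected, some transition leads from $R$ to
$B\setminus R$. Its move lies in $K$, because $R$ is closed in $G/K$, and hence it lies in $K'$.

Now $K=J[K']$ for the menu $J:=(K\setminus K')\cup\{\tick\}$ over $R\cup\Lambda_i$. From $\Lambda_i\Vdash_i K'$
and $R\Vdash_{i-1}K$, rule R2 gives $R\cup\Lambda_i\Vdash_i K'$. By Lemma~\ref{lem:recognise}.2,
$R\subseteq D_i(K')=R_i(s)$.
\end{proof}

\begin{proposition}\label{pr:test}
Let $h\geq 0$. Then $G\in\Qu_{h+1}$ iff
\begin{enumerate}
\item[(a)] all lower states are in $\Lambda_{h+1}$ and $B\subseteq R_h(s)$ for some $s\in B$, or
\item[(b)] all lower states are in $\Lambda_h$ and $B\subseteq R_h(s)\cup R_{h-1}(t)$ for some $s,t\in B$.
\end{enumerate}
\end{proposition}
\begin{proof}
``If'': for all $i\geq 0$ and $s\in B$ there is a set $K$ of moves with $R_i(s)\Vdash_i K$.
In case (a), rule R2 with $X=R_h(s)$, $Y=\Lambda_{h+1}$ and $J=K$ gives $S\Vdash_{h+1}\emptyset$.
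Suppose that (b) holds and (a) does not. Then $h\geq 1$ and $R_h(s)=D_h(K_h(s))$, and this set contains all
lower states. So R2 with $X=R_{h-1}(t)$ and $Y=R_h(s)$ gives $S\Vdash_h K_h(s)$. Now R0 and R2 give
$S\Vdash_{h+1}\emptyset$.

``Only if'': let $G\in\Qu_{h+1}$, so that all lower states are in $\Lambda_{h+1}$. Suppose that (a) and (b)
both fail. Then no $R_h(s)$ contains $B$. So for all $s\in B$ and $i\leq h+1$ the set $K_i(s)$ is defined,
and by Lemma~\ref{lem:grow} it contains a move into $B$.

\medskip\noindent\textit{Claim:} If $Z\Vdash_i H$ with $i\leq h$ and $Z\cap B\neq\emptyset$, then there is an
$s\in B$ with $Z\subseteq R_i(s)$ and $K_i(s)\subseteq H\subseteq\delta(s)$.

\medskip\noindent\textit{Proof of claim:} By induction on the derivation by R0--R2. Its last step gives
$Z=X\cup Y$ with $Y\Vdash_i H$. In the case of R1, $X=\{t\}$ and $\delta(t)=J[H]$ for a menu $J$ over $Y$.
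In the case of R2, $X\Vdash_{i-1}J[H]$ for a menu $J$ over $Z$.

\textit{Case 1:} $Y\cap B=\emptyset$. Then $X$ meets $B$. For R1 take $s:=t$. For R2 take the $s$ that the
induction hypothesis provides for $X$, so that $X\subseteq R_{i-1}(s)$ and no move of $K_i(s)$ leads into $X$.
Either way, Lemma~\ref{lem:grow} gives
\[X\subseteq R_i(s),\qquad K_i(s)\subseteq J[H]\subseteq\delta(s),\]
and each move in $K_i(s)\cap J$ leads into $Y$. Now $K_i(s)$ contains a move into $B$, which therefore is
not in $J$. It follows that
\begin{equation}\label{eq:return}
\tick\in J\quad\text{and}\quad H\text{ contains a move into }B.
\end{equation}
Thus $H\subseteq\delta(s)$, and $Y\subseteq\Lambda_i\subseteq R_i(s)$ by Lemma~\ref{lem:recognise}.1.
As no move of $K_i(s)$ leads into $\Lambda_i$, the set $K_i(s)\cap J$ is empty. So $K_i(s)\subseteq H$.

\textit{Case 2:} $Y\cap B\neq\emptyset$. The induction hypothesis gives an $s\in B$ with $Y\subseteq R$ and
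$K\subseteq H\subseteq\delta(s)$, where $R:=R_i(s)$ and $K:=K_i(s)$. It suffices to show that $X\subseteq R$.
The moves in $H\setminus K$ lead into $R_{i-1}(s)\cup\Lambda_i\subseteq R$. Hence $H=J'[K]$ for the menu
$J':=(H\setminus K)\cup\{\tick\}$ over $R$.

First let $i=0$. Then the rule is R1, and $\delta(t)=J[J'][K]$, where $J[J']$ is a menu over $R$. If this menu
contains $\tick$, then $K\subseteq\delta(t)$ and $t\in B$, so $t$ loses the moves of $K$ in $G/K$. Whether it does
or not, all moves of $t$ in $G/K$ lead into $R$. By Observation~\ref{obs:height}, $t\in D_0(K)=R$.

Now let $i\geq 1$. From $R\Vdash_i K$ and $Z\Vdash_i J'[K]$, rule R3 gives $Z\cup R\Vdash_i K$. If some move
of $K$ leaves $Z\cup R$, then $Z\subseteq D_i(K)=R$ by Lemma~\ref{lem:recognise}.2. Suppose none does.
Then $Z\cup R$ is closed in $G$. As it meets $B$, it equals $S$. By Lemma~\ref{lem:recognise}.1 all lower states
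are in $\Lambda_i$. Moreover, $X\cap B\subseteq R_{i-1}(t')$ for some $t'\in B$. This is trivial if $X$ misses $B$;
otherwise it holds by Lemma~\ref{lem:grow} for R1, and by induction for R2.
So $B\subseteq R_i(s)\cup R_{i-1}(t')$. Since $i\leq h$, this implies (b), contrary to assumption.

\medskip\noindent\textit{Application of the claim:} Take a derivation of $S\Vdash_{h+1}\emptyset$ and follow the
premises $Y\Vdash_{h+1}\emptyset$ back to R0. On the way there is a step in which $X$ meets $B$ and $Y$ does not.
The argument for (\ref{eq:return}) applies to this step, with $i=h+1$ and $H=\emptyset$, for it uses the claim
only at level $i-1$. So the empty set contains a move, which is absurd.
\end{proof}

\begin{example}
In Example~\ref{ex:twin} there are no lower states, $R_0(Q)=\{W,P,Q\}$ and $R_0(V)=\{W,U,V\}$. So (b) holds for
$h=1$. Each chart $G/\delta(s)$ has a cycle, so (a) and (b) fail for $h=0$. Hence the expression given there has
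the least possible star height.
\end{example}

\section{The complexity of expressibility}

\begin{theorem}\label{thm:complexity}
Given a state $r$ of a chart of size $n$, one can decide in time $O(n^4)$ whether $r$ is expressible, and if so
compute the least star height of an expression bisimilar to $r$. Deciding expressibility is P-complete under
logspace reductions.
\end{theorem}
\begin{proof}
Compute the collapse of $r$. By Proposition~\ref{pr:exchange} it suffices to find the heights of its states.
By Theorem~\ref{thm:main} each of them is at most $n$ or infinite.

Treat the unnormed orbits first, each after those it can reach. For an orbit that is not cyclic use
Observation~\ref{obs:height}. The states of a cyclic orbit $B$ have a common height, which is positive.
To find it, apply Proposition~\ref{pr:test} to the part reachable from $B$, for $h=0,\dots,n-1$.
The unnormed states of $G/K_i(s)$ are the lower states, whose heights are known. So each set $R_i(s)$ takes time
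$O(n^2)$ by Corollary~\ref{cor:compute}. Over all orbits there are $O(n^2)$ such sets, and $O(n^3)$ triples
$(h,s,t)$ to test, each in time $O(n)$. A final use of Corollary~\ref{cor:compute} deals with the normed states.

For the lower bound, deciding $p\sim q$ for states of a finite acyclic labelled transition system is P-hard under
logspace reductions \cite{SJ05}. Regard such a system as a chart without terminating states. For distinct actions
$a$ and $b$, add states $r$ and $r'$ with
\[\delta(r)=\{\tick,(a,r'),(b,p)\}\qquad\text{and}\qquad\delta(r')=\{\tick,(a,r),(b,q)\}.\]
Then $r\sim r'$ iff $p\sim q$. In the collapse of $r$ all unnormed orbits are singletons. If $p\sim q$, the normed
part is one state with a loop, which is nested. Otherwise it is a cycle of two gates without a common move, which is
not. By Theorem~\ref{thm:main}, $r$ is expressible iff $p\sim q$.
\end{proof}

\section{Simulation and ready simulation equivalence}

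Modulo a coarser equivalence more charts have an expression, and it is no longer enough to test a minimal
representative.

\begin{example}
The chart $\{X=1+a.Y,\ Y=1+a.Z,\ Z=1+a.Z+b.X\}$ is deterministic, and no two of its states are simulation
equivalent. Its three gates share no move, so $X$ is not bisimilar to an expression. Yet $Z$ simulates $Y$, so the
states $X,Y,Z$ still solve the equations, up to simulation equivalence, after $a.Y$ is added to the last two.
The new chart is nested. By RSP, $X$ is simulation equivalent to its solution $(a(1+aa^*(1+b)))^*$.
\end{example}

\begin{theorem}\label{thm:simulation}
Let $\equiv$ be simulation or ready simulation equivalence. Given a state $r$ of a chart, one can decide in
exponential time whether $r\equiv e$ for some expression $e$, and if so compute the least star height of such an $e$.
\end{theorem}
\begin{proof}
Replace $=$ by $\equiv$ in Definition~\ref{df:placement} and in the condition $\delta(t)=J[H]$ of R1. The proof of
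Lemma~\ref{lem:rules} is unchanged. A placement with continuation $\{\tick\}$ is now a solution up to $\equiv$.
So by Proposition~\ref{pr:exchange}.1, an expression of star height at most $h$ exists iff $X\Vdash_h\{\tick\}$
for some $X$ containing $r$.

Moves whose action does not occur in the given chart can be deleted from all menus in a derivation, since they cannot
occur in a menu equivalent to some $\delta(t)$. For a chart of size $n$ this leaves $2^{O(n^2)}$ pairs $(X,H)$.
Each instance of R1 can be checked in polynomial time. So $\Vdash_0$, and $\Vdash_h$ given $\Vdash_{h-1}$, can be
computed in time $2^{O(n^2)}$ by closing under the rules. These relations increase with $h$, and stay constant once two
consecutive ones agree. That happens within $2^{O(n^2)}$ steps.
\end{proof}

\section{Future work}

We do not know whether the bound of Theorem~\ref{thm:simulation} can be made polynomial. It would also be interesting
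to find a counterpart of Theorem~\ref{thm:main} for processes with silent steps.

\end{document}
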